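\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Qu}{\mathrm{Q}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\BH}{B^{\mathscr{H}}(\infty)}
\newcommand{\Bg}{B^{g}(\infty)}
\newcommand{\cC}[1]{\overline{\mathcal{C}_{[#1]}}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Comparing two crystal structures]{A short comparison of the homological and the geometric crystal of a Dynkin quiver}
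\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The crystal $B(\infty)$ of a simply-laced simple Lie algebra has a realization on the isomorphism classes of representations of a Dynkin quiver, and another on the irreducible components of Lusztig's quiver varieties. We give a short proof that sending a representation to the closure of the conormal bundle of its orbit is an isomorphism between the two. The proof works for every Dynkin quiver. It considers the matrix of generic values of the canonical basis on the components, and uses that the determinant of an invertible triangular matrix has only one nonzero term.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{BACKGROUND}
Let $\Qu$ be a Dynkin quiver and $\mathfrak{g}$ the corresponding simple Lie algebra. Gabriel \cite{G} matched the indecomposable representations of $\Qu$ with the positive roots of $\mathfrak{g}$, and Ringel \cite{Ri1,Ri2} identified the Hall algebra of $\Qu$ with $U_v(\mathfrak{n}^-)$. As a result, Lusztig's canonical basis \cite{Lu1} is labelled by the isomorphism classes $[M]$ of representations of $\Qu$, and so is its crystal. We write $\BH=\{b_{[M]}\}$ for the crystal with this labelling. Reineke \cite{Re1} computed its operators from the Auslander--Reiten quiver when $\Qu$ is \emph{special}, that is, when $\dim\Hom(B,S)\le 1$ for all indecomposable $B$ and all simple $S$.

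Kashiwara and Saito \cite{KS} defined a second crystal $\Bg$. Its elements are the irreducible components of the varieties of modules over the preprojective algebra of $\Qu$. These components are labelled by the classes $[M]$ too: they are the closures of the conormal bundles $\mathcal{C}_{[M]}$ of the orbits of representations of $\Qu$.

\subsection*{MAIN RESULT}
We give a new proof that the two labellings are compatible.

\begin{thmintro}
For every Dynkin quiver $\Qu$, the map $\mathscr{F}:\BH\to\Bg$, $b_{[M]}\mapsto\cC{M}$, is an isomorphism of crystals.
\end{thmintro}

For special $\Qu$ this is the main theorem of Schumann \cite{Sch}, who follows Reineke's rule through a combinatorial analysis of generic modules. The general statement is also known. Baumann and Kamnitzer \cite[Section 7.3]{BK} obtain it from their theory of reflection functors for preprojective algebras, together with the crystal reflections of $B(\infty)$. There is also a microlocal argument, to our knowledge due to Kimura (see \cite{Sai}), which combines a finiteness argument with results on the singular supports of Lusztig's perverse sheaves \cite[Section 6]{KS}. Both routes build on the theorem of \cite{KS} that $\Bg\cong B(\infty)$.

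Our proof uses no reflection functors, no sheaves and no antichain combinatorics. It does not assume that $\Bg\cong B(\infty)$, which comes out as a consequence. We specialize the canonical basis at $v=1$, regard its elements as functions of a module over the preprojective algebra, and record their generic values on the components in a matrix. This matrix is triangular with respect to inclusion of orbit closures, and it is invertible. So its determinant has just one nonzero term, the one given by $\mathscr{F}$. For each vertex $i$, the same matrix is block triangular with respect to $\varepsilon_i$, and $\tilde f_i$ identifies its diagonal blocks with those in the next weight. This produces a nonzero term of the determinant that is compatible with $\tilde f_i$, and this term must be $\mathscr{F}$.

The tools have the following origins. The functions are Lusztig's \cite{Lu3}. Lemmas \ref{blocks} and \ref{invertible} adapt his construction of the semicanonical basis \cite{Lu5}, and the density argument in Lemma \ref{support} is familiar from the study of orbit closures (see \cite{Lu1,Re2}). The work closest to ours is Baumann's \cite[Lemma 2.1, Proposition 2.3, Theorem 2.4]{Ba}. Following Berenstein and Kazhdan \cite{BeK}, he compares the crystals of two bases by playing two triangularities of their transition matrix against each other, and we borrow this device. Triangularity statements for the semicanonical basis appear in \cite[Section 4.4]{Ba}, \cite{YZ} and \cite{FLX}, and the last paper also rederives $\Bg\cong B(\infty)$. What we add is the observation that triangularity can be checked directly for the conormal labelling, before anything is known about the crystals, and that this suffices to prove the theorem.

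\subsection*{STRUCTURE OF THIS PAPER}
Sections \ref{geometric} and \ref{homological} recall the two crystals and state the standard facts that we use. Each of these facts concerns only one of the two constructions. Section \ref{comparison} contains the proof.

\subsection*{NOTATION}
Throughout, $\Qu$ is an arbitrary Dynkin quiver with vertex set $I$. Varieties and representations are complex, except in the definition of the Hall algebra. The simple representation at $i$ is $S(i)$, and we identify its dimension vector with the simple root $\alpha_i$. For $\nu\in\mathbb{N}^I$ we fix an $I$-graded vector space $V$ of dimension vector $\nu$ and write $\Rep(\nu)$ for the space of representations of $\Qu$ on $V$. The orbit $\cO_M\subset\Rep(\dv M)$ consists of the representations isomorphic to $M$. There are finitely many orbits in each $\Rep(\nu)$.

\section{THE GEOMETRIC CRYSTAL}\label{geometric}

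\subsection{THE VARIETIES AND THEIR COMPONENTS}
Add a reverse arrow $\bar h$ for each arrow $h$ of $\Qu$. The preprojective algebra $\Pi$ is the path algebra of the resulting quiver modulo the relation $\sum_h(h\bar h-\bar hh)=0$. Let $\Lambda(\nu)$ be the variety of $\Pi$-module structures on $V$, and let $\pr:\Lambda(\nu)\to\Rep(\nu)$ forget the reverse arrows. The conormal bundle of $\cO_M$ is
$$\mathcal{C}_{[M]}=\pr^{-1}(\cO_M).$$
By \cite[Proposition 14.2]{Lu3}, all composition factors of a $\Pi$-module are of the form $S(i)$, and $[M]\mapsto\cC{M}$ is a bijection from the isomorphism classes of dimension vector $\nu$ onto the set $\Irr\Lambda(\nu)$ of irreducible components. We put $\Bg=\bigsqcup_\nu\Irr\Lambda(\nu)$.

\subsection{KASHIWARA OPERATORS}
Fix $i\in I$. For $x\in\Lambda(\nu)$ let $\bar x$ be the submodule which is all of $V_j$ at each vertex $j\ne i$, and which at $i$ is the sum of the images of the arrows ending at $i$. Then $x/\bar x\cong S(i)^{c}$, where $c=\varepsilon_i(x):=\dim\Hom_\Pi(x,S(i))$. For a component $Z$ let $\varepsilon_i(Z)$ be the generic value of $\varepsilon_i$ on $Z$. If $\nu\neq0$, then $Z$ is covered by the finitely many closed sets $\{\varepsilon_j>0\}$, $j\in I$. Hence
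\begin{equation}\label{head}
\text{for $\nu\ne0$ and $Z\in\Irr\Lambda(\nu)$ there is $j\in I$ with $\varepsilon_j(Z)>0$.}
\end{equation}

The crystal structure is defined as follows \cite[Section 5.2]{KS}. Consider the variety of triples $(x,y,\iota)$, where $x\in\Lambda(\nu)$ has $\varepsilon_i(x)=c$, where $y\in\Lambda(\nu-c\alpha_i)$ has $\varepsilon_i(y)=0$, and where $\iota:y\to x$ is an injective homomorphism. The image of $\iota$ is necessarily $\bar x$. The projections to $x$ and to $y$ induce a bijection
$$\{Z\in\Irr\Lambda(\nu)\mid\varepsilon_i(Z)=c\}\longrightarrow\{Y\in\Irr\Lambda(\nu-c\alpha_i)\mid\varepsilon_i(Y)=0\},\qquad Z\mapsto\bar Z,$$
in which $Z$ and $\bar Z$ are dominated by one and the same irreducible component of the variety of triples. Two dense open subsets of that component meet, so we have:
\begin{equation}\label{generic}
\parbox{0.85\textwidth}{given dense open sets $O\subset Z$ and $O'\subset\bar Z$, there is $x\in O$ such that $\varepsilon_i(x)=\varepsilon_i(Z)$ and $\bar x$ is isomorphic to a point of $O'$.}
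\end{equation}
The component $\tilde f_iZ$ is the unique $Z'$ with $\overline{Z'}=\bar Z$ and $\varepsilon_i(Z')=\varepsilon_i(Z)+1$, the bar denoting the map just defined. The operator $\tilde e_i$ is zero where $\varepsilon_i=0$ and is inverse to $\tilde f_i$ elsewhere. Finally, $\wt(Z)=-\nu$ and $\varphi_i(Z)=\varepsilon_i(Z)+\langle h_i,\wt(Z)\rangle$.

\section{THE HOMOLOGICAL CRYSTAL}\label{homological}

\subsection{THE HALL ALGEBRA AND THE CANONICAL BASIS}
Let $U_v$ be the $\mathbb{Z}[v,v^{-1}]$-form of $U_v(\mathfrak{n}^-)$ generated by the divided powers $F_i^{(n)}$. By Ringel's theorem \cite{Ri1,Ri2} it has a basis $(u_{[M]})$ with $u_{[S(i)]}=F_i$ and
$$u_{[M]}u_{[N]}=v^{\dim\Hom(M,N)-\dim\Ext^1(M,N)}\sum_{[X]}F^X_{M,N}(v^2)\,u_{[X]}.$$
Here the polynomial $F^X_{M,N}(q)$ counts, over $\mathbb{F}_q$, the subrepresentations of $X$ that are isomorphic to $N$ and have quotient isomorphic to $M$. The elements $E_{[M]}=v^{\dim\End(M)-\dim M}u_{[M]}$ form the PBW basis attached to $\Qu$.

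The Auslander--Reiten quiver of $\Qu$ has no oriented cycles. So the indecomposables can be numbered in such a way that the isotypic summands of any $M=M_1\oplus\dots\oplus M_r$ satisfy
\begin{equation}\label{directed}
\Ext^1(M_s,M_t)=0\quad(s\le t),\qquad\Hom(M_t,M_s)=0\quad(s<t).
\end{equation}
By the first condition, a representation having a filtration with factors $M_1,\dots,M_r$, read from the top, is isomorphic to $M$. By the second, $M$ has only one such filtration. Therefore
\begin{equation}\label{product}
E_{[M]}=E_{[M_1]}\cdots E_{[M_r]}\quad\text{up to a power of $v$.}
\end{equation}

The canonical basis element $G_{[M]}$ is the unique bar-invariant element of $E_{[M]}+\sum_{[N]}v^{-1}\mathbb{Z}[v^{-1}]E_{[N]}$. Its expansion involves only degenerations of $M$ \cite[Sections 7, 9 and 10]{Lu1}:
\begin{equation}\label{triangular}
G_{[M]}\in\sum_{[N]:\ \cO_N\subset\overline{\cO_M}}\mathbb{Z}[v^{-1}]\,E_{[N]}.
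\end{equation}

\subsection{KASHIWARA OPERATORS}
The canonical basis is Kashiwara's global crystal basis \cite[Theorem 2.3]{Lu2}. Thus the classes $b_{[M]}$ of the $E_{[M]}$ modulo $v^{-1}$ form the crystal $B(\infty)$, which with this labelling is $\BH$. We write $G(b_{[M]})=G_{[M]}$ and note that $\wt(b_{[M]})=-\dv M$.

Fix $i\in I$. As in $\Bg$, every element $b$ can be written uniquely as $b=\tilde f_i^{\,c}\,\bar b$ with $\varepsilon_i(\bar b)=0$, and then $c=\varepsilon_i(b)$. We use the basic relation between the crystal and multiplication by $F_i$ (\cite[Theorem 7]{K1} and \cite[Proposition 5.3.1]{K2}; see also \cite[Theorem 14.3.2]{Lu4}):
\begin{equation}\label{string}
G(b)\in F_i^{(c)}G(\bar b)+\sum_{n>c}F_i^{(n)}U_v,\qquad c=\varepsilon_i(b).
\end{equation}

\begin{rem}\label{reineke}
For special $\Qu$, Reineke \cite{Re1} describes this crystal explicitly. Order the indecomposables $B$ with $\Hom(B,S(i))\neq0$ by the existence of nonzero maps. For a nonempty antichain $T$, sum $\mu_B(M)-\mu_{\tau B}(M)$ over all $B$ in the order ideal generated by $T$. Here $\mu_B(M)$ is the multiplicity of $B$ in $M$ and $\tau$ is the Auslander--Reiten translation. The maximum of these sums is $\varepsilon_i(b_{[M]})$. If $T$ generates the largest ideal attaining the maximum, then $\tilde f_i$ removes from $M$ one copy of $\tau B$ for each minimal $B$ outside that ideal, and adds one copy of each member of $T$. This is the form in which $\BH$ is used in \cite{Sch}. Our proof does not need it.
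\end{rem}

\section{COMPARISON}\label{comparison}

The map $\mathscr{F}:b_{[M]}\mapsto\cC{M}$ is a bijection and preserves weights. We have to show that it respects $\varepsilon_i$, $\tilde e_i$ and $\tilde f_i$.

\subsection{THE MATRIX OF GENERIC VALUES}
Setting $v=1$ and extending scalars to $\mathbb{Q}$ turns $U_v$ into the enveloping algebra $U=U(\mathfrak{n}^-)$, which is presented by the $F_i$ and the Serre relations. From now on, $E_{[M]}$, $G_{[M]}$ and $F_i^{(n)}=F_i^n/n!$ denote elements of $U$.

The isomorphism-invariant constructible $\mathbb{Q}$-valued functions on the varieties $\Lambda(\nu)$ form an associative graded algebra under
\begin{equation}\label{convolution}
(fg)(x)=\sum_{a\in\mathbb{Q}}a\cdot\chi\bigl(\{\text{submodules }y\subset x\mid f(x/y)\,g(y)=a\}\bigr),
\end{equation}
where $\chi$ is the Euler characteristic with compact support. Sending $F_i$ to the characteristic function of $S(i)$ defines a homomorphism from $U$ to this algebra \cite[Section 12]{Lu3}. We write $u(x)$ for the value at $x$ of the image of $u\in U$. Thus $(F_{i_1}\cdots F_{i_n})(x)$ is the Euler characteristic of the variety of composition series of $x$ with factors $S(i_1),\dots,S(i_n)$, read from the top. In particular $F_i^{(n)}(S(i)^n)=1$.

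The Serre relations are quickly checked. If $i\neq j$ are not adjacent, the only module of dimension vector $\alpha_i+\alpha_j$ is semisimple, so $F_iF_j$ and $F_jF_i$ give the same function. If they are adjacent, the preprojective relation forces one of the two arrows between them to vanish on a module of dimension vector $2\alpha_i+\alpha_j$. This leaves three modules, on which $(F_i^2F_j,\,F_iF_jF_i,\,F_jF_i^2)$ takes the values $(2,2,2)$, $(2,1,0)$ and $(0,1,2)$. So $F_i^2F_j-2F_iF_jF_i+F_jF_i^2$ gives the zero function.

For $u\in U$ and $Z\in\Irr\Lambda(\nu)$, the function $x\mapsto u(x)$ is constant on a dense open subset of $Z$. Call this constant $\langle u,Z\rangle$; it is linear in $u$. We study the matrix
$$A_\nu=\bigl(\langle G(b),Z\rangle\bigr),$$
with rows indexed by the $b\in\BH$ of weight $-\nu$ and columns indexed by $Z\in\Irr\Lambda(\nu)$. It is square because $\mathscr{F}$ is a bijection.

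\begin{ex}
Let $\Qu=(1\to2)$ and $\nu=\alpha_1+\alpha_2$, and let $P$ be the indecomposable of dimension vector $\nu$. Then $G_{[P]}=F_1F_2$ and $G_{[S(1)\oplus S(2)]}=F_2F_1$. The variety $\Lambda(\nu)$ is a union of two lines. A generic point of $\cC{P}$ is uniserial with top $S(1)$, and a generic point of the other line is uniserial with top $S(2)$. So $A_\nu$ is the identity matrix.
\end{ex}

\subsection{TWO TRIANGULARITIES}
The first one involves the labelling by representations and makes no reference to crystal operators.

\begin{lem}\label{support}
If $\langle G_{[M]},\cC{N}\rangle\neq0$, then $\cO_N\subset\overline{\cO_M}$.
\end{lem}

\begin{proof}
The set $\pr^{-1}(\cO_N)$ is dense in $\cC{N}$, so it suffices to show that $G_{[M]}(x)\ne0$ implies $\pr(x)\in\overline{\cO_M}$. By \eqref{triangular}, it is enough to prove this with $E_{[M]}$ in place of $G_{[M]}$.

Suppose that $E_{[M]}(x)\neq0$. By \eqref{product} and \eqref{convolution}, $x$ preserves a flag of graded subspaces $V=V^0\supset V^1\supset\dots\supset V^r=0$ with $\dv V^{s-1}/V^s=\dv M_s$. The representations of $\Qu$ that preserve this flag form a vector space $L$ containing $\pr(x)$. Passing to the factors of the flag is a surjective linear map
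$$L\longrightarrow\Rep(\dv M_1)\times\dots\times\Rep(\dv M_r).$$
Each $\cO_{M_s}$ is open because $\Ext^1(M_s,M_s)=0$. So the preimage of $\cO_{M_1}\times\dots\times\cO_{M_r}$ is dense in $L$. By \eqref{directed}, every point of this preimage is isomorphic to $M$. Hence $\pr(x)\in L\subset\overline{\cO_M}$.
\end{proof}

The second one involves the crystal operators and makes no reference to the labelling.

\begin{lem}\label{blocks}
Let $i\in I$, and let $b\in\BH$ and $Z\in\Bg$ have the same weight. Then
$$\langle G(b),Z\rangle=\begin{cases}0&\text{if }\varepsilon_i(b)>\varepsilon_i(Z),\\ \langle G(\bar b),\bar Z\rangle&\text{if }\varepsilon_i(b)=\varepsilon_i(Z).\end{cases}$$
\end{lem}

\begin{proof}
Put $c=\varepsilon_i(Z)$ and let $x\in Z$ satisfy $\varepsilon_i(x)=c$. A submodule of $x$ with quotient $S(i)^n$ contains $\bar x$. So there is none if $n>c$, and $\bar x$ is the only one if $n=c$. By \eqref{convolution}, for every $u\in U$ we have $(F_i^{(n)}u)(x)=0$ if $n>c$, and $(F_i^{(c)}u)(x)=u(\bar x)$. By \eqref{generic} we may choose $x$ so that these equations compute generic values:
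$$\langle F_i^{(n)}u,Z\rangle=0\quad(n>c),\qquad\langle F_i^{(c)}u,Z\rangle=\langle u,\bar Z\rangle.$$
Now apply \eqref{string}.
\end{proof}

Let $A_\nu^{i,c}$ be the submatrix of $A_\nu$ formed by the rows and the columns with $\varepsilon_i=c$, where $0\le c\le\nu_i$. Lemma \ref{blocks} says that $A_\nu$ is block triangular with these diagonal blocks, and that the bijections $b\mapsto\bar b$ and $Z\mapsto\bar Z$ identify $A_\nu^{i,c}$ with $A_{\nu-c\alpha_i}^{i,0}$. We regard the $0\times0$ matrix as invertible.

\begin{lem}\label{invertible}
All the blocks $A_\nu^{i,c}$ are square and invertible.
\end{lem}

\begin{proof}
We use induction on $\sum_j\nu_j$, starting from $A_0=(1)$. Let $\nu\ne0$. For all $i$ and all $c>0$, the block $A_\nu^{i,c}=A_{\nu-c\alpha_i}^{i,0}$ is square and invertible by induction.

Suppose that $\sum_Za_Z\langle G(b),Z\rangle=0$ for all rows $b$ of $A_\nu$, with not all $a_Z$ zero. By \eqref{head} there is an $i$ for which $c=\max\{\varepsilon_i(Z)\mid a_Z\ne0\}$ is positive. In the rows with $\varepsilon_i(b)=c$, the terms with $\varepsilon_i(Z)<c$ vanish by Lemma \ref{blocks}. What remains is a nontrivial relation among the columns of $A_\nu^{i,c}$, which is impossible. So the square matrix $A_\nu$ is invertible.

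Now let $i$ be arbitrary. Since $A_\nu$ and its blocks with $c>0$ are square, so is $A_\nu^{i,0}$. It is invertible because $\det A_\nu=\pm\prod_c\det A_\nu^{i,c}$.
\end{proof}

\subsection{EQUIVARIANCE}
A \emph{transversal} of a square matrix is a bijection from its rows to its columns along which all entries are nonzero. Every invertible matrix has one, since some term of its determinant is nonzero.

\begin{thm}\label{main}
For every Dynkin quiver $\Qu$, the map $\mathscr{F}:\BH\to\Bg$, $b_{[M]}\mapsto\cC{M}$, is an isomorphism of crystals.
\end{thm}

\begin{proof}
We first show that every transversal of $A_\nu$ agrees with $\mathscr{F}$. Write it as $b_{[M]}\mapsto\cC{\sigma M}$, where $\sigma$ permutes the finitely many isomorphism classes of dimension vector $\nu$. Lemma \ref{support} gives $\dim\cO_{\sigma M}\le\dim\cO_M$, with equality only if $\sigma M\cong M$. The two sides have the same sum over all $[M]$, so $\sigma$ is the identity.

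Now fix $i\in I$. By Lemma \ref{invertible} we can choose a transversal of $A_\nu^{i,0}$ for each $\nu$. Together these form a weight-preserving bijection $\theta$ between the elements of $\BH$ and of $\Bg$ with $\varepsilon_i=0$. Extend it to a bijection $\theta:\BH\to\Bg$ by
$$\theta(\tilde f_i^{\,c}b)=\tilde f_i^{\,c}\,\theta(b)\qquad(\varepsilon_i(b)=0,\ c\ge0).$$
By construction $\theta$ preserves $\wt$ and $\varepsilon_i$, hence also $\varphi_i$, and commutes with $\tilde e_i$ and $\tilde f_i$. By Lemma \ref{blocks},
$$\langle G(\tilde f_i^{\,c}b),\theta(\tilde f_i^{\,c}b)\rangle=\langle G(b),\theta(b)\rangle\neq0.$$
So $\theta$ restricts to a transversal of every $A_\nu$, and therefore $\theta=\mathscr{F}$. As $i$ was arbitrary, $\mathscr{F}$ is an isomorphism of crystals.
\end{proof}

Taking $\Qu$ special gives the main theorem of \cite{Sch}. In particular, the rule in Remark \ref{reineke} computes $\varepsilon_i$ and $\tilde f_i$ on the components $\cC{M}$.

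\end{document}
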